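\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\noproof}{\hspace{\stretch{1}} $\Box$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title{Coarse Cohomotopy and Hypereuclidean Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study which proper maps from a uniformly contractible space into a cone
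  can be deformed to coarse maps. Our main result is that every uniformly
  contractible $n$-manifold of bounded geometry and finite asymptotic dimension
  admits a proper Lipschitz map of degree one onto $\R^n$. In particular, closed
  aspherical manifolds whose fundamental groups have finite asymptotic dimension
  are enlargeable. We also show that a complete manifold of finite asymptotic
  dimension is macroscopically large if and only if its product with a line is
  hyperspherical.

  The proofs reduce these nonlinear problems to the construction of small real
  cochains.
\end{abstract}

\section{Introduction and Preliminaries}

The main result of this note, Theorem \ref{theo:main}, says that a uniformly
contractible $n$-manifold of bounded geometry and finite asymptotic dimension
admits a proper Lipschitz map of degree one onto $\R^n$. Thus, if the fundamental
group of a closed aspherical smooth manifold has finite asymptotic dimension, then
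the universal cover is hypereuclidean and the manifold is enlargeable.

Mitchener, Norouzizadeh and Schick \cite{MNS} showed that the coarse homotopy
groups of the cone over a finite complex are the ordinary homotopy groups of its
base, and Lange \cite{Lange} treated cones over compact metric spaces. In this
work the domain of a map is a cone and can be shrunk radially. The universal cover
of an aspherical manifold has in general no such structure, and already the
existence of an essential coarse map to the cone $\R^n$ is a problem. It is
Gromov's question whether such covers, and more generally uniformly contractible
manifolds, are hypereuclidean or at least hyperspherical; see \cite{Gromov,Dr03}.
In finite asymptotic dimension, Dranishnikov gave positive answers after
multiplication with a Euclidean space: the product is hyperspherical \cite{Dr03},
and for universal covers it is hypereuclidean \cite{Dr06}. Our theorem concerns
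the manifold itself. It does not settle the question for groups of infinite
asymptotic dimension.

We deduce the main result from a criterion, Theorem \ref{theo:criterion}, which
applies to complexes that need not be manifolds. Under a mild restriction on the
dimension, a proper map to Euclidean space can be made coarse exactly if one real
cohomology class has a representative which tends to zero at infinity. The same
method gives a converse, up to one factor $\R$, to the fact that hyperspherical
manifolds are macroscopically large \cite{GongYu,HKRS}. This is Theorem
\ref{theo:large}.

Our basic tool is a rounding procedure for maps to spheres. It is a cochain
version of a case of Manin's shadowing principle \cite{Manin}, which builds on
\cite{CDMW}, and we include a direct proof. The use of finite homotopy groups to
bound Lipschitz constants appears in \cite{DFW,FW}, and the passage through nerves
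of covers of growing size is used in \cite{Dr06,DFW}.

\smallskip
We first fix the terminology and collect some elementary facts about asymptotic
dimension and about maps into cones. All maps are continuous.

\subsection{Large manifolds}

\begin{definition}\label{def:uc}
  A connected simplicial complex $X$ has \emph{bounded geometry} if there is a
  uniform bound on the number of simplices containing a vertex. We equip it with
  the path metric for which all simplices are regular with edges of length $1$.

  We call $X$ \emph{uniformly contractible} if there is a nondecreasing function
  $S$, with $S(r)\ge r$, such that every subset of diameter at most $r$ lies in a
  subcomplex of diameter at most $S(r)$ and is contractible in that subcomplex.
\end{definition}

By a manifold of bounded geometry we mean a complex of bounded geometry which is
a manifold without boundary.

\begin{example}\label{ex:cover}
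  Let $M$ be a closed aspherical Riemannian manifold. Lifting a smooth
  triangulation makes the universal cover a uniformly contractible manifold of
  bounded geometry. Its simplicial metric is bilipschitz equivalent to the
  Riemannian one, and it is coarsely equivalent to $\pi_1(M)$.
\end{example}

\begin{definition}
  An oriented $n$-manifold with a complete path metric is \emph{hypereuclidean} if
  it has a proper Lipschitz map of nonzero degree to $\R^n$. It is
  \emph{hyperspherical} if for every $\varepsilon>0$ it has an
  $\varepsilon$-Lipschitz map of nonzero degree to $S^n$ which is constant outside
  a compact set.
\end{definition}

Hypereuclidean manifolds are hyperspherical. A closed manifold with hyperspherical
universal cover is \emph{enlargeable} in the sense of Gromov and Lawson \cite{GL},
where, as in \cite{HKRS}, we impose no spin condition.

\subsection{Asymptotic dimension}

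A metric space has \emph{asymptotic dimension} at most $d$ if it has uniformly
bounded open covers of multiplicity at most $d+1$ with arbitrarily large Lebesgue
number.

Let $X$ be a proper metric space. A \emph{net} is a subset $V\subset X$ which has
finite intersection with every ball and lies within bounded distance of every
point. For a complex of bounded geometry we always take the set of vertices. Let
$E$ be the simplicial complex whose simplices are all the finite subsets of $V$.
Its points are the finitely supported probability measures on $V$. It carries the
weak topology, and Lipschitz constants refer to the $\ell^1$-distance. The
simplices of diameter at most $r$ in $X$ form the \emph{Rips complex} $E_r$, which
is locally finite. We fix a total order on $V$.

The usual partitions of unity for the covers above give the following standard
fact; see \cite{BD}.

\begin{lemma}\label{lem:nerve}
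  Let $X$ have asymptotic dimension at most $d$. For every $\varepsilon>0$ there
  are $r>0$ and an $\varepsilon$-Lipschitz map $p\colon X\to E$ such that each
  $p(x)$ is supported on at most $d+1$ points, all within distance $r$ of $x$.
\noproof
\end{lemma}

We give $S^m$ the metric restricted from $\R^{m+1}$.

\begin{lemma}\label{lem:simplexwise}
  Let $N\subset E$ be a subcomplex and $C\ge1$. A map $N\to S^m$ which is
  $C$-Lipschitz on each simplex is $2C$-Lipschitz.
\end{lemma}

\begin{proof}
  Let $x,y\in N$. If their supports are disjoint, then $\|x-y\|_1=2$ and there is
  nothing to prove. Otherwise rescale $\min(x,y)$ to a probability measure $z$.
  It shares a simplex of $N$ with $x$ and one with $y$, and its distance from
  either point is at most $\|x-y\|_1$.
\end{proof}

\subsection{Proper maps into cones}

For a finite complex $Y$ in a Euclidean space we write
$c(Y)=\{h\cdot(y,1)\mid h\ge0,\ y\in Y\}$ for its cone. The cone over a
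triangulated $S^m$ is bilipschitz equivalent to $\R^{m+1}$
\cite[Section 3]{MNS}, and we identify the two.

Let $X$ be a complex of bounded geometry, and write $\abs{x}$ for the distance of
$x$ from a base point. A subcomplex is \emph{cofinite} if it contains all but
finitely many simplices. On a suitable cofinite subcomplex $X_0$, a proper map
$X\to c(Y)$ has the form $h\cdot(\theta,1)$ with $h>0$. We call
$\theta\colon X_0\to Y$ its \emph{angular part}. We call a map on $X_0$
\emph{slow} if it is Lipschitz on each simplex, with constants which tend to zero
at infinity.

\begin{lemma}\label{lem:angular}
  Two proper maps $X\to c(Y)$ whose angular parts are homotopic on a cofinite
  subcomplex are properly homotopic. Every slow map $\theta\colon X_0\to Y$ is,
  on a smaller cofinite subcomplex, the angular part of a proper Lipschitz map.
\end{lemma}

\begin{proof}
  Multiplying by a cutoff function, we can make the two maps vanish on any given
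  compact set without changing their proper homotopy classes. Then we interpolate
  the heights linearly and apply the homotopy of the angular parts.

  For the second statement, let $\varepsilon(t)$ be the supremum of the Lipschitz
  constants of $\theta$ on simplices which contain a point $x$ with
  $\abs{x}\ge t$. As $\varepsilon(t)\to0$, there is a nondecreasing unbounded
  $1$-Lipschitz function $\rho\ge0$ with $\rho(t)\varepsilon(t)\le1$ such that
  $\rho(\abs{x})=0$ on all simplices not in $X_0$. The map
  $x\mapsto\rho(\abs{x})\cdot(\theta(x),1)$, extended by zero, is proper. It is
  Lipschitz with one constant on all simplices, and hence on $X$.
\end{proof}

\section{Lipschitz Maps to Spheres}

In this section $N$ is a simplicial complex whose vertices are partially ordered
so that each simplex is totally ordered, and $L\subset N$ is a subcomplex, possibly
empty. Cochains are real and have arbitrary support unless we say otherwise.
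Singular cochains are normalized, so that they vanish on degenerate simplices. A
map defined on $N$ pulls singular cochains back to simplicial cochains, and this
commutes with the coboundary $\delta$ and with the cup product.

Fix $m\ge1$, a point $*\in S^m$, and a singular $m$-cocycle $u$ on $S^m$ with value
$1$ on the fundamental class. If $m$ is even, fix also a $(2m-1)$-cochain $v$ with
$\delta v=u\smile u$.

\begin{definition}
  Let $m$ be even. A \emph{model} on $(N,L)$ is a pair of cochains
  $a\in C^m(N,L)$ and $b\in C^{2m-1}(N,L)$ with $\delta a=0$ and
  $\delta b=a\smile a$. The model of a map $f\colon(N,L)\to(S^m,*)$ is
  $\mu(f)=(f^*u,f^*v)$. For $s\in C^{m-1}(N,L)$ we write $(a,b)\sim_s(a',b')$ if
  \begin{equation}\label{eq:equiv}
    a'=a+\delta s,\qquad b'=b+s\smile a+a'\smile s+\delta t
  \end{equation}
  for some $t\in C^{2m-2}(N,L)$, and we then call the models \emph{equivalent}. A
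  model is \emph{small} if all its values lie in $[-1,1]$.

  If $m$ is odd, we use the same words but omit the second component throughout.
\end{definition}

For any model $(a,b)$ and any $s,t$, the formulas \eqref{eq:equiv} define a model.
The relations $\sim_s$ and $\sim_{s'}$ compose to $\sim_{s+s'}$, because the two
resulting expressions for the second component differ, apart from the terms
$\delta t$, by $\delta(s'\smile s)$. It follows that $\sim_{-s}$ is inverse to
$\sim_s$. The relation $\sim_s$ does not change if we add a coboundary to $s$.

Let $P$ be the prism operator, with $\partial P+P\partial=(i_1)_\#-(i_0)_\#$ for
the inclusions $i_0,i_1\colon N\to N\times[0,1]$.

\begin{lemma}\label{lem:homotopy}
  Let $H$ be a homotopy relative to $L$ from $f$ to $g$, and define an
  $(m-1)$-cochain by $s_H(\sigma)=u(H_\#P\sigma)$. Then $\mu(f)\sim_{s_H}\mu(g)$.
\end{lemma}

\begin{proof}
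  Let $(A,B)$ and $(A_0,B_0)$ be the singular cochains obtained by pulling back
  $(u,v)$ along $H$ and along the stationary homotopy of $f$. They agree on
  $K=N\times\{0\}\cup L\times[0,1]$, and $H^*(N\times[0,1],K)=0$. So
  $A=A_0+\delta W$ with $W$ vanishing on $K$. For even $m$, the relative cocycle
  $B-B_0-W\smile A_0-A\smile W$ is a relative coboundary as well. Restriction to
  $N\times\{1\}$ gives $\mu(f)\sim_{i_1^*W}\mu(g)$. Finally,
  \[ i_1^*W=(A-A_0)\circ P+\delta(W\circ P)=s_H+\delta(W\circ P), \]
  because the stationary homotopy sends prisms to sums of degenerate simplices.
\end{proof}

The important point of the next result is that the constant depends on $N$ only
through its dimension.

\begin{proposition}\label{prop:round}
  For all $m\ge1$ and $d\ge0$ there is a constant $C(m,d)$ with the following
  property. If $\dim N\le d$ and the model of $f\colon(N,L)\to(S^m,*)$ is
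  equivalent to a small model, then $f$ is homotopic relative to $L$ to a map which
  is $C(m,d)$-Lipschitz on each simplex.
\end{proposition}

\begin{proof}
  Call $k$ \emph{exceptional} if $k=m$, or if $m$ is even and $k=2m-1$. By Serre's
  theorem \cite{Serre}, $\pi_k(S^m)$ is finite for all other $k$. For exceptional
  $k$ the degree, respectively the Hopf invariant, is a homomorphism
  $\pi_k(S^m)\to\Z$ with finite kernel. Its image is $\lambda\Z$ with
  $\lambda\in\{1,2\}$.

  Two singular $k$-simplices $\tau,\tau'$ in $S^m$ with the same faces define a map
  $g\colon\Sigma\to S^m$, where $\Sigma$ is the double of $\Delta^k$. They are
  homotopic relative to the boundary if and only if $g$ is nullhomotopic. If $k=m$,
  then $u(\tau')-u(\tau)$ is the degree of $g$. If $m$ is even and $k=2m-1$, then
  $v(\tau')-v(\tau)$ is the Hopf invariant of $g$, up to a fixed sign. Indeed, the
  Hopf invariant is the value of $g^*v-y\smile g^*u$ on $\Sigma$, where
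  $\delta y=g^*u$ \cite{Steenrod}. As $m<k$, the cochain $y\smile g^*u$ has the
  same value on the two top simplices, so it does not contribute.

  We define finite sets $\mathcal F_k$ of Lipschitz singular $k$-simplices. For
  $k<m$, take only the constant simplex at $*$. For $k\ge m$, consider the singular
  simplices $\tau$ with all faces in $\mathcal F_{k-1}$. For exceptional $k$ require
  in addition that $\abs{u(\tau)}\le m+2$, respectively $\abs{v(\tau)}\le5m+4$. By
  the above, they fall into finitely many homotopy classes relative to the boundary.
  Let $\mathcal F_k$ consist of one Lipschitz representative of each class, with
  the constant simplex representing its own class. Let $C(m,d)$ be the largest
  Lipschitz constant occurring for $k\le d$.

  It remains to deform $f$, by induction on $k$, so that it maps every $k$-simplex
  by a member of $\mathcal F_k$. For $k<m$ this is possible because $S^m$ is
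  $(m-1)$-connected. If $k>m$ is not exceptional, a homotopy relative to
  $L\cup N^{(k-1)}$ achieves it. For exceptional $k$ the same is true as soon as the
  required bound holds. To arrange the bound we use a standard construction of
  obstruction theory. Given $\gamma\in\pi_k(S^m)$ and $w\in C^{k-1}(N,L;\Z)$, alter
  the stationary homotopy of $f|_{N^{(k-1)}}$ by $w(\sigma)\gamma$ on each cell
  $\sigma\times[0,1]$, and extend it to a homotopy of $f$. This homotopy is
  stationary on $L\cup N^{(k-2)}$. It ends at a map $f'$ which agrees with $f$ on
  $N^{(k-1)}$, and the difference cochain of the two maps on the $k$-simplices is
  $\pm\gamma\,\delta w$.

  Let $(a,b)$ be the small model. At the stage $k=m$ we have $\mu(f)\sim_s(a,b)$
  for some $s$, by Lemma \ref{lem:homotopy}. As $f$ is constant on $N^{(m-1)}$, the
  construction provides a homotopy $H$ for which $s_H$ is any prescribed integral
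  cochain. Take $s_H=\lfloor s\rfloor$. After replacing $f$ by $f'$ and $s$ by
  $s-\lfloor s\rfloor$ we have
  \begin{equation}\label{eq:invariant}
    \mu(f)\sim_s(a,b)\quad\text{with }\abs{s}\le1.
  \end{equation}
  In particular $\abs{f^*u}=\abs{a-\delta s}\le m+2$, as required. All later
  homotopies are stationary on $N^{(m-1)}$, so they preserve \eqref{eq:invariant}
  by Lemma \ref{lem:homotopy}.

  Finally, let $m$ be even and $k=2m-1$. By \eqref{eq:invariant} there is $t$ with
  \[ f^*v=b-s\smile f^*u-a\smile s-\delta t. \]
  The first three terms on the right add up to at most $m+4$ in absolute value.
  Apply the construction with $w=\lfloor t/\lambda\rfloor$ and with $\gamma$ of Hopf
  invariant $\pm\lambda$, the sign chosen so that $(f')^*v=f^*v+\lambda\,\delta w$.
  A $k$-simplex has $2m$ faces and $\abs{\lambda w-t}\le2$. Hence
  $\abs{(f')^*v}\le m+4+4m$, which completes the induction.
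\end{proof}

\section{Rips Complexes}

Throughout this section $X$ is a complex of bounded geometry. It is a subcomplex
of $E$, and each $E_r$ has finite dimension. We first show how to produce slow maps
on $X$ from small models on $E$, and then how to compare cochains on the two
complexes.

\begin{definition}
  A subcomplex $E'\subset E$ is \emph{large} if, for every $r$, it contains all but
  finitely many simplices of $E_r$. A cochain on $E'$ \emph{vanishes at infinity}
  if, for every $r$, its values on $E'\cap E_r$ tend to zero at infinity.

  A linear map $T\colon C_*(E)\to C_*(E)$ of real simplicial chains is
  \emph{controlled} if for every $r$ there is $R$ such that, for each simplex
  $\sigma$ of $E_r$, the chain $T\sigma$ has $\ell^1$-norm at most $R$ and involves
  only vertices within distance $R$ of $\sigma$.
\end{definition}

The following facts are immediate from the local finiteness of the complexes
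$E_r$.

\begin{lemma}\label{lem:large}
  Let $E'$ be large, let $T$ be controlled, and let $a$ be a cochain on $E'$ which
  vanishes at infinity.
  \begin{itemize}
  \item The simplices $\sigma$ such that $T\tau$ is supported in $E'$ for all faces
    $\tau\subseteq\sigma$ form a large subcomplex. On it, $a\circ T$ vanishes at
    infinity.
  \item The simplices of $E'$ on all of whose faces $\abs{a}\le1$ form a large
    subcomplex.
  \item The cochain $a\smile a$ vanishes at infinity, and finite intersections of
    large subcomplexes are large.
  \end{itemize}
\noproof
\end{lemma}

\begin{proposition}\label{prop:slow}
  Let $X$ have finite asymptotic dimension. Let $E'\subset E$ be large, and let
  $f\colon E'\to S^m$ be a map whose model is equivalent to a small model. Then the
  restriction of $f$ to some cofinite subcomplex of $X$ is homotopic to a slow map.
\end{proposition}

\begin{proof}
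  Let $n=\dim X$, and let $d$ be the asymptotic dimension. Choose $(1/j)$-Lipschitz
  maps $p_j$ as in Lemma \ref{lem:nerve}, with radii $r_1\le r_2\le\cdots$. Since
  $E'$ is large, there are numbers $t_j$ with $t_{j+1}-t_j\ge j$ such that $E'$
  contains every simplex of diameter at most $2r_{j+2}+1$ which has a vertex $x$
  with $\abs{x}\ge t_j$.

  Let $X_1$ be the full subcomplex of $X$ on the vertices with $\abs{x}\ge t_1$. For
  a vertex $x$ with $t_j\le\abs{x}\le t_{j+1}$ put
  \[ p(x)=(1-\alpha)\,p_j(x)+\alpha\,p_{j+1}(x),\qquad
     \alpha=\frac{\abs{x}-t_j}{t_{j+1}-t_j}, \]
  and extend $p$ affinely over the simplices of $X_1$.

  For a simplex $\tau$ of $X_1$, let $\hat\tau$ be the union of the supports of the
  $p(x)$ over the vertices $x$ of $\tau$. It has at most $2(n+1)(d+1)$ elements. Let
  $j$ be the largest index such that all vertices of $\tau$ satisfy
  $\abs{x}\ge t_j$. Only $p_j$, $p_{j+1}$ and $p_{j+2}$ contribute to $p|_\tau$. So
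  $\tau\cup\hat\tau$ has diameter at most $2r_{j+2}+1$ and is a simplex of $E'$.
  Moreover, $\|p(x)-p(y)\|_1\le3/j$ for any two vertices $x,y$ of $\tau$.

  The simplices $\hat\tau$ and their faces form a finite dimensional subcomplex
  $N\subset E'$. By Proposition \ref{prop:round}, $f|_N$ is homotopic to a map $g$
  with one Lipschitz constant on all simplices. Then $g\circ p$ is slow, and it is
  homotopic to $f\circ p$. The linear homotopy from $p$ to the inclusion of $X_1$
  stays in $E'$, so $f\circ p$ is homotopic to $f|_{X_1}$.
\end{proof}

\begin{lemma}\label{lem:retract}
  Let $X$ be uniformly contractible. Then the following exist:
  \begin{itemize}
  \item a retraction $q\colon E\to X$ such that, for every $r$, the images
    $q(\sigma)$ of the simplices of $E_r$ have uniformly bounded diameter;
  \item a controlled chain map $Q\colon C_*(E)\to C_*(X)$ which is the identity on
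    $C_*(X)$;
  \item a controlled map $D\colon C_*(E)\to C_{*+1}(E)$ which vanishes on $C_*(X)$
    and satisfies $\id-Q=\partial D+D\partial$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The three maps are prescribed on $X$, and in particular on all vertices. We
  define them on the other simplices $\sigma$ by induction on the dimension. All
  bounds below depend only on the dimension and the diameter of $\sigma$.

  The set $q(\partial\sigma)$ has bounded diameter, so uniform contractibility gives
  an extension over $\sigma$ whose image has bounded diameter. Likewise, the reduced
  cycle $Q\partial\sigma$ bounds in a subcomplex of $X$ of bounded diameter. By
  bounded geometry, such subcomplexes have finitely many isomorphism types. We can
  therefore choose a filling $Q\sigma$ in this subcomplex whose norm is at most a
  constant times the norm of $Q\partial\sigma$. Finally, let $D\sigma$ be the cone
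  in $E$, from the first vertex of $\sigma$, over the cycle
  $\sigma-Q\sigma-D\partial\sigma$. Coning does not increase the norm.
\end{proof}

\section{Macroscopically Large Manifolds}

Our first application needs neither bounded geometry nor uniform contractibility.
Let $X$ be a complete connected oriented Riemannian manifold of dimension $n\ge1$,
with a net $V$. Consider maps $p\colon X\to E_r$ such that $p(x)$ is supported
within bounded distance of $x$. Any two of them are properly homotopic in a larger
Rips complex.

\begin{definition}[\cite{GongYu,HKRS}]
  The manifold $X$ is \emph{macroscopically large} if the class $p_*[X]$ in the
  locally finite homology $H_n^{\mathrm{lf}}(E_r;\Q)$ is nonzero for all such $r$
  and $p$.
\end{definition}

\begin{theorem}\label{theo:large}
  Let $X$ have finite asymptotic dimension. Then $X$ is macroscopically large if and
  only if $X\times\R$ is hyperspherical.
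\end{theorem}

\begin{proof}
  Put $m=n+1$. We begin with the known direction. Let $p\colon X\to E_r$ be given,
  with $r$ so large that $p(x)$ is supported within distance $r$ of $x$. Let
  $\Phi\colon X\times\R\to S^m$ be $\varepsilon$-Lipschitz with $\varepsilon r<1$,
  constant outside a compact set, and of nonzero degree. Affine interpolation of
  $\Phi|_{V\times\R}$, followed by radial projection, defines a map
  $\Phi'\colon E_r\times\R\to S^m$ which is constant outside a compact set. The maps
  $\Phi'\circ(p\times\id)$ and $\Phi$ are nowhere antipodal, so they have the same
  degree. Hence $p_*[X]\ne0$.

  Now let $X$ be macroscopically large, of asymptotic dimension $d$. Given
  $\varepsilon$, take $p$ and $r$ from Lemma \ref{lem:nerve}, and let $N$ be the
  $d$-skeleton of $E_{2r}$. Then $p_*[X]$ is nonzero in $H_n^{\mathrm{lf}}(N;\Q)$,
  which is the dual of $H^n_c(N;\Q)$. So there are a cofinite subcomplex $L$ and a
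  cocycle $\phi\in C^n(N,L;\Z)$ with $\phi(p_*[X])\ne0$. The rationalization of
  $\Omega S^m$ is a product of Eilenberg--MacLane spaces, and it is the telescope of
  a sequence of power maps. As $N/L$ is finite, we can therefore replace $\phi$ by a
  nonzero multiple whose real class is induced by a pointed map $N/L\to\Omega S^m$.

  For an integer $T\ge1$, subdivide $[0,T]$ at the integers and give
  $N_T=N\times[0,T]$ the product triangulation. Put
  $L_T=L\times[0,T]\cup N\times\{0,T\}$. For cochains $\chi$ on $N$ and $\kappa$ on
  $[0,T]$ write $\chi\times\kappa=\pr_1^*\chi\smile\pr_2^*\kappa$. Let $\omega_1$ be
  the $1$-cochain with value $1$ on the first edge and $0$ on the others, and let
  $\omega$ have value $1/T$ on every edge.

  The adjoint of our map to $\Omega S^m$ is a map $f\colon(N_1,L_1)\to(S^m,*)$ with
  $\phi\times\omega_1=f^*u+\delta s_0$ for a relative cochain $s_0$, if the sign of
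  $\phi$ is chosen suitably. Extend $f$ by $*$ and $s_0$ by zero to $N_T$, and write
  $\mu(f)=(a_0,b_0)$. The cochains $a_0,b_0,s_0$ are supported on finitely many
  simplices of $N_1$ and do not depend on $T$. We claim that $\mu(f)$ is equivalent
  to a small model on $(N_T,L_T)$ when $T$ is large.

  We have $\omega-\omega_1=\delta\kappa$, where $\abs{\kappa}\le1$ and
  $\kappa(0)=\kappa(T)=0$. Thus $a=\phi\times\omega$ satisfies $a=a_0+\delta s$,
  where $s=s_0\pm\phi\times\kappa$ is bounded independently of $T$. Since
  $\abs{a}=O(1/T)$, this proves the claim for odd $m$.

  Let $m$ be even. A simplex of $N_T$ has at most one pair of consecutive vertices at
  different heights, so $a\smile a=0$. Therefore
  \[ b_1=b_0+s\smile a_0+a\smile s \]
  is a cocycle. It is $O(1)$ on $N_1$ and $O(1/T)$ elsewhere. So its integral along
  the interval, $\chi(\sigma)=b_1(\sigma\times[0,T])$, is a cocycle on $(N,L)$ which
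  is bounded independently of $T$. Integration induces an isomorphism
  $H^{2m-1}(N_T,L_T)\to H^{2m-2}(N,L)$ whose inverse is, up to sign, the product with
  $\omega$. Hence $b_1$ is cohomologous to $b=\pm\chi\times\omega$, which is $O(1/T)$.
  As $\mu(f)\sim_s(a,b)$, the claim follows.

  Fix such a $T$. By Proposition \ref{prop:round}, $f$ is homotopic relative to $L_T$
  to a map $g$ which is $C(m,d+1)$-Lipschitz on each simplex. Then $g$ is Lipschitz on
  each convex set $\sigma\times[0,T]$, and by Lemma \ref{lem:simplexwise} on
  $N\times[0,T]$, with a constant $C'$ depending only on $m$ and $d$. Define
  \[ \Phi(x,t)=\begin{cases} g(p(x),\varepsilon t); & 0\le\varepsilon t\le T,\\
                             {*}; & \text{otherwise.}\end{cases} \]
  This map is $2C'\varepsilon$-Lipschitz and constant outside a compact set, and its
  degree is $\pm\phi(p_*[X])\ne0$.
\end{proof}

\begin{remark}
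  In particular, let $M$ be a closed manifold whose fundamental group has finite
  asymptotic dimension. If its universal cover is macroscopically large, then
  $M\times S^1$ is enlargeable. The extra factor serves only to spread out the cocycle
  $\phi$. We do not know whether it can be omitted for all such $M$. The next section
  shows that it can if $M$ is aspherical.
\end{remark}

\section{Coarse maps into cones}

Proper Lipschitz maps are coarse. Conversely, a coarse map from a complex of bounded
geometry to Euclidean space is close to the Lipschitz map which interpolates its
values on the vertices affinely. So the following theorem identifies the proper
homotopy classes which contain a coarse map.

\begin{theorem}\label{theo:criterion}
  Let $X$ be a uniformly contractible complex of bounded geometry and finite
  asymptotic dimension. Let $m\ge1$, and assume that $m$ is odd or $\dim X<2m$. For a
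  proper map $F\colon X\to\R^{m+1}$ with angular part $\theta$, the following are
  equivalent.
  \begin{enumerate}
  \item The map $F$ is properly homotopic to a Lipschitz map.
  \item On some cofinite subcomplex $X_0$, the class $[\theta^*u]\in H^m(X_0;\R)$
    contains a simplicial cocycle $\psi$ which tends to zero at infinity.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A proper homotopy avoids the origin outside a compact set, so condition (2) depends
  only on the proper homotopy class. If $F$ is proper and Lipschitz, then $F/\abs{F}$
  is slow. Integrating the pullback of the normalized volume form over the
  $m$-simplices gives a cocycle as in (2).

  Conversely, assume (2), and write $\psi=\theta^*u+\delta y$ on $X_0$. Take $q,Q,D$
  from Lemma \ref{lem:retract}. The simplices $\sigma$ with $q(\sigma)\subset X_0$
  form a large subcomplex $K_0\subset E$. For $i=1,2$, let $K_i$ consist of the
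  simplices $\sigma$ of $K_{i-1}$ such that $Q\tau$ and $D\tau$ are supported in
  $K_{i-1}$ for all faces $\tau\subseteq\sigma$. By Lemma \ref{lem:large} these
  subcomplexes are large. Each $K_i$ meets $X$ exactly in $X_0$.

  Put $f=\theta\circ q\colon K_0\to S^m$ and $\mu(f)=(a_0,b_0)$. On $K_1$ the cocycle
  $a=\psi\circ Q$ is defined, and it vanishes at infinity. The cocycle $a_0$ restricts
  to $\theta^*u$ on $X_0$, and $a_0-a_0\circ Q=\delta(a_0\circ D)$. Hence
  \[ a=a_0+\delta s\quad\text{on }K_1,\qquad\text{where } s=y\circ Q-a_0\circ D. \]

  If $m$ is even, put $b_1=b_0+s\smile a_0+a\smile s$ on $K_1$, so that
  $\delta b_1=a\smile a$. On $K_2$ we obtain
  \[ b_1=b_1\circ Q+(a\smile a)\circ D+\delta(b_1\circ D). \]
  The degree $2m-1$ of $b_1$ is at least $\dim X$. So the extension of $b_1|_{X_0}$ by
  zero to $X$ is a cocycle, and it is a coboundary because $X$ is contractible. It
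  follows that $b_1\circ Q$ is a coboundary on $K_2$. Thus $b_1$ differs by a coboundary
  from $b=(a\smile a)\circ D$, which vanishes at infinity.

  For either parity, the model of $f|_{K_2}$ is therefore equivalent to one which
  vanishes at infinity. By Lemma \ref{lem:large}, that model is small on a large
  subcomplex of $K_2$. As $f|_{X_0}=\theta$, Proposition \ref{prop:slow} shows that
  $\theta$ is homotopic to a slow map on a cofinite subcomplex of $X$. Now (1) follows
  from Lemma \ref{lem:angular}.
\end{proof}

For the top class of a manifold, the cocycle we need is a flow in the dual graph. We
obtain it from a weighted isoperimetric inequality, by the duality argument familiar
from the work of Sullivan \cite{Sullivan} and Block and Weinberger \cite{BW}.

\begin{lemma}\label{lem:flow}
  Let $X$ be a uniformly contractible manifold of bounded geometry and dimension
  $n\ge2$, with coherently oriented $n$-simplices. Let $\sigma_0$ be one of them. There
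  is an $(n-1)$-cochain $\psi$ which tends to zero at infinity such that $\delta\psi$ is
  $1$ on $\sigma_0$ and $0$ on all other $n$-simplices.
\end{lemma}

\begin{proof}
  Let $S$ be as in Definition \ref{def:uc}. For an $(n-1)$-simplex $e$, let $k(e)$ be
  the least integer $k\ge1$ with $\diam(e\cup\sigma_0)\le S(k)$. Then $k(e)\to\infty$ as
  $e\to\infty$. For a finite $(n-1)$-chain $z$ put $\|z\|=\sum_e\abs{z(e)}/k(e)$. We
  claim that every finite real $n$-chain $y$ satisfies
  \begin{equation}\label{eq:iso}
    \abs{y(\sigma_0)}\le\|\partial y\|.
  \end{equation}

  First let $y$ be the sum of a finite set of $n$-simplices which contains $\sigma_0$.
  Split $\partial y$ according to the connected components of its support. As $n\ge2$,
  each part is a cycle of positive dimension. It bounds a unique finite chain, because
  $X$ is contractible and $n$-dimensional. These fillings add up to $y$, so the filling
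  of some part $z$ involves $\sigma_0$. Suppose that $z$ has $k$ simplices. Its support
  is connected and therefore has diameter at most $k$. So $z$ and its filling lie in a
  subcomplex of diameter at most $S(k)$. This subcomplex contains $\sigma_0$, whence
  $k(e)\le k$ for all simplices $e$ of $z$. We conclude that $\|\partial y\|\ge\|z\|\ge1$.

  For general $y$ we may assume $y(\sigma_0)>0$. For $0<t<y(\sigma_0)$, let $y_t$ be the
  sum of the simplices on which $y>t$. Each $(n-1)$-simplex is a face of exactly two
  $n$-simplices, with opposite signs. Hence
  \[ \|\partial y\|\ge\int_0^{y(\sigma_0)}\|\partial y_t\|\,dt\ge y(\sigma_0), \]
  which proves \eqref{eq:iso}.

  By the Hahn--Banach theorem, the functional $\partial y\mapsto y(\sigma_0)$ extends to a
  functional $\psi$ of norm at most $1$ on all finite $(n-1)$-chains. It has the required
  coboundary, and $\abs{\psi(e)}\le1/k(e)$.
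\end{proof}

We can now prove the result announced in the introduction.

\begin{theorem}\label{theo:main}
  Let $X$ be a uniformly contractible $n$-manifold of bounded geometry and finite
  asymptotic dimension. Then there is a proper Lipschitz map $X\to\R^n$ of degree one.

  In particular, let $M$ be a closed aspherical smooth manifold such that $\pi_1(M)$ has
  finite asymptotic dimension. Then the universal cover of $M$ is hypereuclidean, and $M$
  is enlargeable.
\end{theorem}

\begin{proof}
  If $n\le1$, then $X$ is isometric to $\R^n$. Let $n\ge2$. Choose an $n$-simplex
  $\sigma_0$, identify it with the unit ball of $\R^n$ preserving orientations, and let
  $X_0$ be the complement of its interior. By excision,
  $H^*(X_0,\partial\sigma_0)=H^*(X,\sigma_0)=0$ for all constant coefficients. Since
  spheres are simple spaces, obstruction theory gives a retraction
  $\theta\colon X_0\to\partial\sigma_0=S^{n-1}$.

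  Define $F\colon X\to\R^n$ as the identity on $\sigma_0$ and by
  $F(x)=(1+d(x,\sigma_0))\,\theta(x)$ on $X_0$. This map is proper, has angular part
  $\theta$, and has degree one. The cochain $\psi$ of Lemma \ref{lem:flow} restricts to a
  cocycle on $X_0$ with $\psi(\partial\sigma_0)=1$. As restriction to $\partial\sigma_0$
  is an isomorphism in cohomology, $\psi$ represents $[\theta^*u]$.

  Put $m=n-1$. If $n=2$, then $m$ is odd, and if $n\ge3$, then $n<2m$. By Theorem
  \ref{theo:criterion}, $F$ is properly homotopic to a Lipschitz map, which again has
  degree one. The statement about $M$ follows by Example \ref{ex:cover}.
\end{proof}

We conclude with two consequences for coarse homotopy in the sense of \cite{MNS}. The
second is a substitute for the coarse Cartan--Hadamard theorem \cite[Section 2]{MNS}
which needs no assumption on the sign of the curvature.

\begin{corollary}
  Let $X$ be as in Theorem \ref{theo:main}, with $n\ge2$.
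  \begin{enumerate}
  \item If $Y$ is a finite simply connected complex, then every proper map $X\to c(Y)$ is
    properly homotopic to a Lipschitz map.
  \item If $X$ is homeomorphic to $\R^n$, then $\R^n$ is a coarse homotopy retract of $X$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Let $F\colon X\to\R^n$ be proper and Lipschitz of degree one, with angular part $\theta$.

  (1) Let $\theta'$ be the angular part of the given map. For a sufficiently small cofinite
  subcomplex $X'$, let $Z(X')$ be the mapping cylinder of the restriction to $X'$ of a fixed
  cellular approximation of $\theta$. For any coefficient group, the direct limit of the
  groups $\tilde H^j(X')$ is $H^{j+1}_c(X)$. As $F$ has degree one, Poincar\'e duality shows
  that the direct limit of the groups $H^*(Z(X'),X')$ is zero. So each of the finitely many
  successive obstructions to extending $\theta'$ over $Z(X')$ vanishes after we shrink $X'$.
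  Hence $\theta'$ is homotopic on some $X'$ to $\gamma\circ\theta$, for a map
  $\gamma\colon S^{n-1}\to Y$ which we may take to be Lipschitz. By Lemma \ref{lem:angular},
  the given map is properly homotopic to $c(\gamma)\circ F$, where $c(\gamma)$ is the radial
  extension of $\gamma$. This composite is Lipschitz.

  (2) Approximate an orientation preserving homeomorphism $\R^n\to X$ by a proper, locally
  Lipschitz map. Precomposing with a sufficiently strong radial shrinking gives a proper
  Lipschitz map $G\colon\R^n\to X$ of degree one. By \cite[Section 5]{MNS}, the map
  $F\circ G$ is coarsely homotopic to a radial Lipschitz map $c(\gamma)$, through a homotopy
  which is proper and Lipschitz outside a compact set. So $\gamma\colon S^{n-1}\to S^{n-1}$
  has degree one. The cone over a Lipschitz homotopy from $\gamma$ to the identity completes
  a coarse homotopy from $F\circ G$ to the identity of $\R^n$.
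\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} G.~Bell and A.~Dranishnikov, Asymptotic dimension,
  \emph{Topology Appl.} 155 (2008), 1265--1296.

\bibitem{BW} J.~Block and S.~Weinberger, Aperiodic tilings, positive scalar curvature,
  and amenability of spaces, \emph{J. Amer. Math. Soc.} 5 (1992), 907--918.

\bibitem{CDMW} G.~R.~Chambers, D.~Dotterrer, F.~Manin and S.~Weinberger, Quantitative
  null-cobordism, \emph{J. Amer. Math. Soc.} 31 (2018), 1165--1203.

\bibitem{Dr03} A.~N.~Dranishnikov, On hypersphericity of manifolds with finite asymptotic
  dimension, \emph{Trans. Amer. Math. Soc.} 355 (2003), 155--167. See also
  arXiv:math/9912062.

\bibitem{Dr06} A.~N.~Dranishnikov, On hypereuclidean manifolds,
  \emph{Geom. Dedicata} 117 (2006), 215--231. See also arXiv:math/0102153.

\bibitem{DFW} A.~N.~Dranishnikov, S.~C.~Ferry and S.~Weinberger, An \'etale approach to
  the Novikov conjecture, \emph{Comm. Pure Appl. Math.} 61 (2008), 139--155.

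\bibitem{FW} S.~Ferry and S.~Weinberger, Quantitative algebraic topology and Lipschitz
  homotopy, \emph{Proc. Natl. Acad. Sci. USA} 110 (2013), 19246--19250.

\bibitem{GongYu} G.~Gong and G.~Yu, Volume growth and positive scalar curvature,
  \emph{Geom. Funct. Anal.} 10 (2000), 821--828.

\bibitem{Gromov} M.~Gromov, Large Riemannian manifolds, in \emph{Curvature and topology
  of Riemannian manifolds}, Lecture Notes in Math. 1201, Springer, 1986, 108--121.

\bibitem{GL} M.~Gromov and H.~B.~Lawson, Positive scalar curvature and the Dirac operator
  on complete Riemannian manifolds, \emph{Publ. Math. IH\'ES} 58 (1983), 83--196.

\bibitem{HKRS} B.~Hanke, D.~Kotschick, J.~Roe and T.~Schick, Coarse topology,
  enlargeability, and essentialness, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 41 (2008).

\bibitem{Lange} F.~Lange, Coarse homotopy theory and shape theory, arXiv:2606.14212.

\bibitem{Manin} F.~Manin, Plato's cave and differential forms,
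  \emph{Geom. Topol.} 23 (2019), 3141--3202.

\bibitem{MNS} P.~D.~Mitchener, B.~Norouzizadeh and T.~Schick, Coarse homotopy groups,
  \emph{Math. Nachr.} 293 (2020). arXiv:1811.10096.

\bibitem{Serre} J.-P.~Serre, Homologie singuli\`ere des espaces fibr\'es,
  \emph{Ann. of Math.} (2) 54 (1951), 425--505.

\bibitem{Steenrod} N.~E.~Steenrod, Cohomology invariants of mappings,
  \emph{Ann. of Math.} (2) 50 (1949), 954--988.

\bibitem{Sullivan} D.~Sullivan, Cycles for the dynamical study of foliated manifolds and
  complex manifolds, \emph{Invent. Math.} 36 (1976), 225--255.

\end{thebibliography}

\end{document}
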